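\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{The}{Theorem}[section]
\newtheorem{Pro}[The]{Proposition}
\newtheorem{lem}[The]{Lemma}
\newtheorem{Cor}[The]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Rem}[The]{Remark}
\newtheorem{Examp}[The]{Example}
\numberwithin{equation}{section}

\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\de}{\delta}
\newcommand{\ep}{\epsilon}
\newcommand{\sg}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\UU}{\mathcal{U}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\sub}{\subseteq}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\str}{str}

\begin{document}

\title[Extended Affine Root Supersystems]{Structure and Realization of\\ Extended Affine Root Supersystems}
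\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Extended affine root supersystems axiomatize the root systems of extended affine Lie superalgebras. Their known structure theory lists the tame irreducible systems, but does not say which members of the list belong to a Lie superalgebra. In this work, we put every irreducible system with a nonsingular root, tame or not and of any type, into one of two normal forms, and we determine when two of these are isomorphic. We then decide exactly which of them are root systems of extended affine Lie superalgebras with a self-centralizing toral subalgebra. Apart from torsion, obstructions occur only in types $C$, $BC$ and $A(1,1)$. There, with one explicit family of exceptions, the long roots must be governed by a polynomial of degree at most two over the field with two elements. Both the rank and the nullity are arbitrary.
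\end{abstract}

\maketitle

\setcounter{section}{-1}

\section{Introduction}
Any axiomatic notion of a root system raises two questions: what are the objects that satisfy the axioms, and which of them are root systems of algebras? For reduced finite root systems the two answers are the same. For extended affine root systems they differ. These systems were described in \cite{AABGP}, and B.~Allison and Y.~Gao \cite{AG} showed that not all of them come from extended affine Lie algebras.

In the super setting there are also nonsingular roots, which are orthogonal to themselves but not to all roots. V.~Serganova \cite{Se} classified the finite systems of this kind. M.~Yousofzadeh introduced extended affine root supersystems in \cite{Y1} and extended affine Lie superalgebras in \cite{Y3}. The main theorem of \cite{Y1} describes the tame irreducible systems with a nonsingular root whose type is not $A(\ell,\ell)$, $C(1,2)$, $C(T,2)$ or $BC(1,1)$. She completed the description of tame irreducible systems in \cite{Y4}, which also gives the isomorphism classes for the types treated there. M.~Gorelik and A.~Shaviv \cite{GS} described the closely related affine generalized reflection root systems and classified them in most cases. Much less is known about the second question. When the radical of the form is one-dimensional, the systems of \cite{GS} correspond to symmetrizable affine Lie superalgebras \cite{Sh,GS}. In higher nullity, classes of examples are constructed in \cite{Y3} and \cite{AD}, but we know of no earlier criterion for a system to be realized.

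In this work, we strengthen the structure theorem of \cite{Y1} so that it answers both questions for every irreducible system with a nonsingular root. Theorem \ref{structure} removes tameness and the restriction on the type, and gives complete isomorphism invariants. It has two normal forms. The first is a homomorphic image of the root system of a general linear or exceptional Lie superalgebra, translated by a group $F$. The second has orthosymplectic shape, and its two families of long roots are indexed by sets $L_0,L_1$ with $L_0\cup L_1=F$.

Our main result is Theorem \ref{realization}. It concerns extended affine Lie superalgebras whose toral subalgebra is self-centralizing, as it is for affine Lie superalgebras and extended affine Lie algebras. The roots of such an algebra generate a torsion free group. Given this, every system in the first normal form is realized. A system that has only the second normal form is realized if and only if $L_0$ and $L_1$ are the two level sets of a polynomial function $F/2F\to\ZZ_2$ of degree at most two. This condition is not visible in the axioms of \cite{Y1} or \cite{GS}, and it is very restrictive. For example, in type $C(m,n)$ with $m\ne n$ and nullity $\nu$, the number of tame systems grows doubly exponentially with $\nu$, while exactly $\lfloor 3\nu/2\rfloor$ of them are realized.

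For tame systems, the description in Theorem \ref{structure}(i) is a uniform version, with a short proof, of known results \cite{Y1,Y4}. The use of quotients of the $\mathfrak{gl}(n|n)$ root system, and of subsets of $\ZZ_2^\nu$ up to affine equivalence, is due to \cite{GS}. Our construction of algebras is a super version of the construction from quantum tori with involution in \cite{AABGP,AG}; see also \cite{Yo}. The proof that the quadratic condition is necessary uses $\mathfrak{sl}_2\oplus\mathfrak{sl}_2$ coordinates, as in the theory of $A(1,1)$-graded Lie superalgebras \cite{BEM}. Its new ingredient is a parity count in a six-term identity. This argument needs no coordinatization theorem, and so it also covers the lowest ranks.

\section{Generic Properties}
We fix a field $\FF$ of characteristic zero and put $\ZZ_2:=\ZZ/2\ZZ$. For subsets $X,Y$ of an abelian group and $n\in\ZZ$, we write $X\pm Y=\{x\pm y\mid x\in X,y\in Y\}$ and $nX=\{nx\mid x\in X\}$. The subgroup generated by $X$ is $\la X\ra$, and $\uplus$ denotes disjoint union.

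Let $A$ be an abelian group with a symmetric biadditive form $(\cdot,\cdot):A\times A\to\FF$. Its radical is $A^0$, and $a\mapsto\bar a$ is the projection onto $\bar A:=A/A^0$. An element $\al\in A\setminus A^0$ is \emph{real} if $(\al,\al)\neq0$ and \emph{nonsingular} otherwise. For real $\al$, put $\la a,\al^\vee\ra:=2(a,\al)/(\al,\al)$ and, when this is an integer, $r_\al(a):=a-\la a,\al^\vee\ra\al$.

\begin{Def}[\cite{Y1}]
A subset $R$ of $A\ne\{0\}$ is an \emph{extended affine root supersystem} in $A$ if the following hold for all $\al,\be\in R$:
\begin{itemize}
\item[(S1)] $0\in R$ and $\la R\ra=A$;
\item[(S2)] $R=-R$;
\item[(S3)] if $\al$ is real, then $\la\be,\al^\vee\ra\in\ZZ$;
\item[(S4)] if $\al$ is real, then $\{k\in\ZZ\mid\be+k\al\in R\}$ is an interval $\{-p,\dots,q\}$ with $p-q=\la\be,\al^\vee\ra$;
\item[(S5)] if $\al$ is nonsingular and $(\al,\be)\ne0$, then $\be+\al\in R$ or $\be-\al\in R$.
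\end{itemize}
Put $R^0:=R\cap A^0$ and $R^\times:=R\setminus A^0$. The system is \emph{irreducible} if it has a real root and $R^\times$ is not a union of two nonempty orthogonal subsets. It is \emph{tame} if $R^0\sub R^\times-R^\times$, and it is a \emph{locally finite root supersystem} if $A^0=\{0\}$. An \emph{isomorphism} is a group isomorphism that matches the roots and multiplies the form by a nonzero scalar.
\end{Def}

By (S4), $R$ is stable under the reflections in its real roots. For $a\in\bar A$, let $R_a:=\{\al\in R\mid\bar\al=a\}$ be the \emph{fiber} over $a$. By (S4) and (S5), the sum or the difference of two nonorthogonal roots is a root. Hence
\begin{equation}\label{add}
R_a+R_b\sub R_{a+b}\qquad\text{if }(a,b)\ne0\text{ and }a-b\notin\bar R.
\end{equation}

Let $I=I_0\uplus I_1$ with $I_0,I_1$ nonempty, of any cardinality. Give $\UU:=\bigoplus_{i\in I}\ZZ\ep_i$ the form with $(\ep_i,\ep_j)=(-1)^k\de_{i,j}$ for $i\in I_k$, and put
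\[
\begin{array}{ll}
\Delta_A:=\{\ep_i-\ep_j\mid i\ne j\},&\Delta_D:=\{\pm\ep_i\pm\ep_j\mid i\ne j\},\\[1mm]
\Delta_{sh}:=\{\pm\ep_i\mid i\in I\},&\Delta_k:=\{\pm2\ep_i\mid i\in I_k\}\quad(k=0,1).
\end{array}
\]
The form on $\la\Delta_A\ra$ is nondegenerate unless $|I_0|=|I_1|<\infty$. In that case its radical is $\ZZ\zeta$, where $\zeta:=\sum_{i\in I_0}\ep_i-\sum_{i\in I_1}\ep_i$. The next theorem combines \cite[Pro.~1.11]{Y1} with the classification in \cite{Y2}, which is quoted in \cite[Thms.~1.9, 1.10]{Y1}. We have only regrouped the list.

\begin{The}\label{list}
Let $R$ be an irreducible extended affine root supersystem with a nonsingular root. Then $\bar R$ is an irreducible locally finite root supersystem in $\bar A$. Up to isomorphism, the irreducible locally finite root supersystems with a nonsingular root are those whose nonzero roots form one of the following sets:
\begin{itemize}
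\item \emph{(linear)} the image of $\Delta_A$ in $\la\Delta_A\ra$ modulo its radical, where $|I|\ge3$ and $(|I_0|,|I_1|)\ne(2,2)$;
\item \emph{(orthosymplectic)} the union of $\Delta_D$, one or both of $\Delta_0,\Delta_1$, and possibly $\Delta_{sh}$;
\item \emph{(exceptional)} the nonzero roots of $D(2,1;\lam)$, $F(4)$ or $G(3)$.
\end{itemize}
\end{The}

The \emph{type} of $R$ is that of $\bar R$. The orthosymplectic systems containing both $\Delta_0$ and $\Delta_1$ have type $BC(I_0,I_1)$ or $C(I_0,I_1)$, according as they contain $\Delta_{sh}$ or not. In particular, $A(1,1)=C(1,1)$ is counted as orthosymplectic.

We first deal with the roots in $A^0$. For $X\sub A\setminus A^0$, put
\[
Z(X):=\{\be-\al\mid\al,\be\in X\text{ real},\ \bar\al=\bar\be\}.
\]

\begin{lem}\label{isotropic}
Let $X=-X\sub A\setminus A^0$. Suppose that $\bar X\cup\{0\}$ is an irreducible locally finite root supersystem in $\bar A$, that $X$ is stable under the reflections in its real elements, and that $X$ satisfies {\rm(S5)}. For $Z\sub A^0$, the set $X\cup Z$ is an extended affine root supersystem in its span if and only if $Z(X)\sub Z=-Z$.
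\end{lem}
\begin{proof}
If $\al,\be$ are real and $\bar\al=\bar\be$, the $\al$-string through $\be$ contains $\be-\al$. This gives necessity.

For sufficiency, only (S4) needs proof. Under our hypotheses, \cite[Pro.~2.1]{Y1} states that
\begin{equation}\label{tamehull}
R':=X\cup((X-X)\cap A^0)
\end{equation}
is a tame extended affine root supersystem in its span. Let $\al\in X$ be real, let $\be\in X\cup Z$, and put $\ell:=\be+\ZZ\al$. This line contains at most one point of $A^0$. If it misses $X$, then $\be\in A^0$ and the string is $\{\be\}$. If it misses $A^0$, the string is the same as in $R'$. Finally, suppose that it meets $X$ and contains $\sg\in A^0$. The string $\ell\cap R'$ is unbroken and symmetric about $\sg$, so it contains $\sg$ and $\sg+\al$. Thus $\sg\in Z(X)\sub Z$, and again the string is the same as in $R'$.
\end{proof}

\begin{lem}\label{triangle}
Let $R$ be as in Theorem \ref{list}, with $\bar R$ linear or orthosymplectic and $|I|\ge3$. Let $\Delta$ be $\Delta_A$ or $\Delta_D$ respectively, and let $\pi:\la\Delta\ra\to\bar A$ be the natural map. There are a subgroup $F$ of $A^0$ and a homomorphism $f:\la\Delta\ra\to A/F$ such that $R_{\pi(\al)}=f(\al)$ for all $\al\in\Delta$.
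\end{lem}
\begin{proof}
Call three elements of $\Delta$ with sum zero a triangle. A triangle has the form $a-b$, $b-c$, $c-a$, where $a,b,c\in\Delta_{sh}$ have distinct indices. Its members are pairwise nonorthogonal, and the difference of two of them has the shape $\pm(a+c-2b)$. The image of this difference is not in $\bar R$. This is clear if $\pi$ is injective. Otherwise $|I|\ge6$, and for $\gamma\in\Delta\cup\{0\}$ the nonzero element $a+c-2b-\gamma$ has at most five nonzero coordinates, so it is not in $\ZZ\zeta$.

By \eqref{add}, we can pick $x_1,x_2,x_3$ with sum zero in the three fibers of a triangle. Write these fibers as $x_r+Y_r$. Then $0\in Y_r$ and $Y_r+Y_s\sub-Y_t$ whenever $\{r,s,t\}=\{1,2,3\}$. Hence $Y_r=-Y_t$ for all $r\ne t$, so the three sets coincide and form a subgroup. Any two elements of $\Delta$ are joined by a chain of triangles and sign changes. Therefore all the fibers $f(\al):=R_{\pi(\al)}$ are cosets of one subgroup $F$. Moreover, $f(-\al)=-f(\al)$, and $f(\al+\be)=f(\al)+f(\be)$ if $\al,\be,\al+\be\in\Delta$.

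If $I$ is finite, then $\Delta$ is a finite root system for the Euclidean form on $\UU$. By induction on the height, the homomorphism that agrees with $f$ on a set of simple roots agrees with $f$ on $\Delta$. For infinite $I$, take the union of these homomorphisms over the finite subsets of $I$.
\end{proof}

A \emph{reflection subspace} of an abelian group is a possibly empty subset $L$ with $2L-L\sub L$. We do not require $L=-L$.

\begin{lem}\label{cover}
If an abelian group $F$ is the union of two reflection subspaces $L_0,L_1$, then each coset of $2F$ in $F$ lies in $L_0$ or in $L_1$.
\end{lem}
\begin{proof}
It suffices to show that one of the $L_k$ is a union of cosets of $2F$, and we may assume that both are nonempty. Put $H_k:=\la L_k-L_k\ra$. Composing two maps $x\mapsto2l-x$ shows that $L_k+2H_k=L_k$. This settles the case that some $H_k$ equals $F$. Otherwise $F$ is covered by one coset of each of the proper subgroups $H_0,H_1$. Each of these two cosets then contains a coset of the other subgroup. So $H_0=H_1$, this subgroup has index two, and $L_0,L_1$ are its cosets.
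\end{proof}

\section{Structure Theorem}
In this section, we describe all irreducible systems with a nonsingular root. We begin with the two normal forms for $R^\times$.

\begin{Def}\label{forms}
(a) Let $\Delta$ be exceptional, or let $\Delta=\Delta_A$ with $|I|\ge3$, where $|I_0|=|I_1|=2$ is now allowed. Put $Q:=\la\Delta\ra$. Let $\phi:Q\to A$ be a form-preserving homomorphism with $A=\phi(Q)+A^0$, and let $F$ be a subgroup of $A^0$. We say that
\[
X=\phi(\Delta)+F
\]
has \emph{form} (a). We put $z:=\phi(\zeta)\in A^0$ if $Q$ has radical $\ZZ\zeta$, and $z:=0$ if the form on $Q$ is nondegenerate.

(b) Let $F$ be a subgroup of an abelian group $A^0$, let $L_0,L_1$ be reflection subspaces of $F$, and let $S\sub A^0$. Assume, for $k=0,1$, that
\begin{equation}\label{cond}
\begin{array}{l}
F=L_0\cup L_1,\qquad L_k+2F\sub L_k\ \text{ if }|I_k|\ge2,\\[1mm]
0\in S,\quad S+F\sub S,\quad 2S\sub F,\quad 4S-L_k\sub L_k\quad\text{ if }S\ne\emptyset.
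\end{array}
\end{equation}
Put $Q:=\UU$ if $S\ne\emptyset$ and $Q:=\la\Delta_D\ra$ otherwise, and let $A:=Q\oplus A^0$, with radical $A^0$. We say that
\[
X=(\Delta_D+F)\cup(\Delta_{sh}+S)\cup\bigcup_{k=0,1}\ \bigcup_{i\in I_k}\pm(2\ep_i+L_k)
\]
has \emph{form} (b). Note that $S=-S$, since $-s=s-2s$.
\end{Def}

\begin{The}\label{structure}
{\rm(i)} Let $X\sub A$ have form {\rm(a)} or {\rm(b)}. Let $Z\sub A^0$ satisfy $Z(X)\sub Z=-Z$ and $\la X\cup Z\ra=A$. Then $R=X\cup Z$ is an irreducible extended affine root supersystem with a nonsingular root. Conversely, every irreducible extended affine root supersystem with a nonsingular root is isomorphic to one of these.

{\rm(ii)} Two such systems $R,R'$ of form {\rm(a)}, with the same $\Delta$, are isomorphic if and only if there is a group isomorphism $g:A^0\to A'^0$ with
\[
g(F)=F',\qquad g(Z)=Z',\qquad g(z)\in\pm z'+F'.
\]

{\rm(iii)} Two such systems $R,R'$ of form {\rm(b)}, with $\bar R=\bar R'\sub\UU$, are isomorphic if and only if there are a group isomorphism $g:A^0\to A'^0$, a permutation $k\mapsto k'$ of $\{0,1\}$ with $|I_k|=|I_{k'}|$, signs $\eta_0,\eta_1$, and $\tau_0,\tau_1\in F'$ with $\tau_0-\tau_1\in2F'$, such that
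\[
g(F)=F',\qquad g(Z)=Z',\qquad L'_{k'}=\eta_kg(L_k)+\tau_k\quad(k=0,1),
\]
and, if $S\neq\emptyset$, also $S'=g(S)+s$ for some $s$ with $2s\in\tau_0+2F'$.
\end{The}

\begin{proof}
\textbf{Claim 1.} \emph{The sets in {\rm(i)} are irreducible extended affine root supersystems.}

By Theorem \ref{list} and Lemma \ref{isotropic}, it suffices to check that $X$ is stable under reflections and satisfies (S5). In form (a) both properties are inherited from $\Delta$, because $F$ is a group.

In form (b), let $a+\sg,b+\tau\in X$, where $a,b\in Q$ and $\sg,\tau\in A^0$. If $a$ is real, then
\[
r_{a+\sg}(b+\tau)=r_a(b)+\tau-\la b,a^\vee\ra\sg.
\]
We have $\la b,a^\vee\ra\sg\in F$, since $\la b,a^\vee\ra$ is even when $a\in\Delta_{sh}$. This settles the case $b\in\Delta_D\cup\Delta_{sh}$. Up to signs, the remaining nontrivial reflections are
\begin{equation}\label{reflections}
\begin{aligned}
r_{2\ep_i+\sg}(2\ep_i+\tau)&=-(2\ep_i+2\sg-\tau),\\
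r_{\ep_i\mp\ep_j+\sg}(2\ep_i+\tau)&=\pm2\ep_j+\tau-2\sg\qquad(i\ne j\text{ in the same }I_k),\\
r_{\ep_i+\sg}(2\ep_i+\tau)&=-(2\ep_i+4\sg-\tau).
\end{aligned}
\end{equation}
These elements lie in $X$ by \eqref{cond}; for the second, note that $L_k+2F\sub L_k$ implies $L_k=-L_k$.

Now let $a$ be nonsingular and $(a,b)\ne0$. If one of $b\pm a$ lies in $\Delta_D\cup\Delta_{sh}$, then (S5) is immediate. Otherwise, up to signs and order, the two roots are $\ep_i+\ep_j+\sg$ and $\ep_i-\ep_j+\tau$ with $i\in I_0$, $j\in I_1$. We need $\sg+\tau\in L_0$ or $\sg-\tau\in L_1$, and this holds by Lemma \ref{cover}.

\smallskip
In Claims 2--4, $R$ is any irreducible system with a nonsingular root. By Lemma \ref{isotropic}, the converse in (i) follows once $R^\times$ is put in normal form.

\smallskip
\textbf{Claim 2.} \emph{If $\bar R$ is linear or exceptional, then $R^\times$ has form {\rm(a)}.}

In the linear case, $Q$ is free, so the map $f$ of Lemma \ref{triangle} lifts to a homomorphism $\phi:Q\to A$. In the exceptional case we use \cite[Thm.~2.2(i)]{Y1}. It states that for a tame irreducible system of exceptional type, the group is the direct sum of a copy of $Q$ and the radical $F$, and the roots outside the radical form the set $\Delta+F$. We apply this to the tame system \eqref{tamehull} with $X=R^\times$.

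\smallskip
\textbf{Claim 3.} \emph{If $\bar R$ is orthosymplectic and $|I|=2$, then either the conclusion of Lemma \ref{triangle} holds, or $R^\times$ has form {\rm(a)} after rescaling the form.}

Write $\ep,\de$ for the basis of $\UU$, with $(\ep,\ep)=1=-(\de,\de)$. Put $P:=R_{\ep+\de}$ and $P':=R_{\ep-\de}$. Reflections give
\begin{equation}\label{PP}
x-P=P'\quad(x\in R_{2\ep}),\qquad P-y=P'\quad(y\in R_{2\de}).
\end{equation}
If $P$ is a coset of a subgroup $F$, then so is $P'$. The homomorphism $f$ then exists because $\ep\pm\de$ is a basis of $\la\Delta_D\ra$. So assume that $P$ is not a coset.

Let $H$ be generated by $R_{2\ep}-R_{2\ep}$ and $R_{2\de}-R_{2\de}$. By \eqref{PP}, $P+H=P$. Fix $p'\in P'$. By (S5) and \eqref{PP},
\[
P=(R_{2\ep}-p')\cup(R_{2\de}+p').
\]
Each of the two sets on the right lies in a single coset of $H$. Hence they are two distinct full cosets. Thus $R_{2\ep}=x+H$ and $R_{2\de}=y+H$ for some $x,y$, and $P=(p+H)\cup(p+d+H)$ for some $p,d$. Since $P$ is not a coset, $2d\notin H$.

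Suppose that there is $e\in R_\ep$. Applying \eqref{add} twice gives $e-p\in R$ and then $e+d\in R_\ep$. The reflections in $e$ and $e+d$ give $2e-P=P'=2(e+d)-P$. So $p+2d\in P$, which is impossible. Thus $\Delta_{sh}$ does not occur in $\bar R$.

Now take $\Delta_A$ for the index sets $\{1,2\}$ and $\{3,4\}$, and define
\begin{equation}\label{phi}
\phi(\ep_1-\ep_2):=x,\qquad\phi(\ep_1-\ep_3):=p',\qquad\phi(\ep_3-\ep_4):=y.
\end{equation}
This map multiplies the form by $2$. We have $P=\phi(\{\ep_3-\ep_2,\ep_1-\ep_4\})+H$ and $P'=x-P=\phi(\{\ep_1-\ep_3,\ep_4-\ep_2\})+H$. Hence $R^\times=\phi(\Delta_A)+H$.

\smallskip
\textbf{Claim 4.} \emph{If $\bar R$ is orthosymplectic and the conclusion of Lemma \ref{triangle} holds, then $R^\times$ has form {\rm(b)}.}

If $\Delta_{sh}\sub\bar R$, fix $i\ne j$ and $e\in R_{\ep_i}$. The reflection $r_e$ maps $R_{\ep_i+\ep_j}$ onto $R_{-\ep_i+\ep_j}$ by subtracting $2e$. So $f(2\ep_i)=2e+F$, and $f$ extends from the index two subgroup $\la\Delta_D\ra$ to $\UU$ with $f(\ep_i)=e+F$. Thus in all cases $f$ is defined on the free group $Q=\bar A$. A lift of $f$ to $A$ identifies $A$ with $Q\oplus A^0$. Write $R_a=a+S_a$, so that $S_a=F$ for $a\in\Delta_D$.

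Suppose that $\Delta_{sh}\sub\bar R$. For $a,b\in\Delta_{sh}$ with $b\ne\pm a$, \eqref{add} applied to $a$ and $b-a$ gives $S_a+F\sub S_b$. Hence these sets are all equal to one set $S=S+F$. It contains $0$, because $e\in\ep_i+F$. Reflecting $\ep_i+\ep_j$ in the roots over $\ep_i$ gives $2S\sub F$. If $\Delta_{sh}\not\sub\bar R$, put $S:=\emptyset$.

For any $i\neq j$, reflecting $\ep_i+\ep_j$ in the roots over $2\ep_i$ gives $S_{2\ep_i}\sub F$. By \eqref{reflections}, the set $L_k:=S_{2\ep_i}$ does not depend on $i\in I_k$ and is a reflection subspace. The same formulas give $4S-L_k\sub L_k$, and $L_k+2F\sub L_k$ if $|I_k|\ge2$. Finally, let $\sg\in F$, $i\in I_0$ and $j\in I_1$. Applying (S5) to $\ep_i+\ep_j+\sg$ and $\ep_i-\ep_j$ gives $\sg\in L_0\cup L_1$. This proves the claim, and with it (i).

\smallskip
\textbf{Claim 5.} \emph{Part {\rm(ii)} holds.}

An isomorphism restricts to a map $g:A^0\to A'^0$ with $g(Z)=Z'$. Also $g(F)=F'$, since $F=Z(X)$. For the condition on $z$ we may assume that $\Delta=\Delta_A$ and $|I_0|=|I_1|=n<\infty$. If $n=2$, then $(X-X)\cap A^0=F\cup(\pm z+F)$. If $n\ge3$, the nonsingular roots of $\bar R$ form two orbits under its reflections, namely $\pm\{\ep_i-\ep_j\mid i\in I_0,j\in I_1\}$ modulo $\zeta$. Then $\pm z+F$ is the set of elements of $A^0$ that are sums of $n$ roots lying over one orbit. In both cases $g(z)\in\pm z'+F'$.

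Conversely, after replacing $g$ by $-g$ if necessary, we have $g(z)-z'\in F'$. If $Q$ has radical $\ZZ\zeta$, this is a direct summand, so there is a homomorphism $h:Q\to F'$ with $h(\zeta)=g(z)-z'$. Otherwise put $h:=0$. Then $\phi(a)+\sg\mapsto\phi'(a)+h(a)+g(\sg)$ is a well-defined isomorphism of $R$ onto $R'$.

\smallskip
\textbf{Claim 6.} \emph{Part {\rm(iii)} holds.}

An isomorphism has the form
\begin{equation}\label{psi}
a+\sg\mapsto w(a)+h(w(a))+g(\sg)\qquad(a\in Q,\ \sg\in A^0),
\end{equation}
where $w$ is an automorphism of $\bar R$ and $h:Q\to A'^0$ is a homomorphism. Clearly $g(Z)=Z'$. If $S$ and one of the $L_k$ are empty, then all fibers in $R^\times$ are cosets of $F$. So $g(F)=F'$, and we take $k'=k$, $\eta_k=1$, $\tau_k=0$.

In the other cases $w$ is a signed permutation $\ep_i\mapsto\pm\ep_{i'}$. Indeed, if $\Delta_{sh}\sub\bar R$, it consists of the real roots $a$ with $\la b,a^\vee\ra=2$ for some nonsingular root $b$. If $\Delta_0\cup\Delta_1\sub\bar R$, it consists of the sums $a+b$ of nonorthogonal nonsingular roots with both $a\pm b\in\bar R$. Since $w$ scales the form, it preserves or interchanges $I_0$ and $I_1$; this defines $k'$. The fibers over $\Delta_D$ give $g(F)=F'$ and $h(\Delta_D)\sub F'$. Pick $i_k\in I_k$ and write $w(\ep_{i_k})=\eta_k\ep_{i_k'}$. The other fibers give the stated conditions with $\tau_k:=h(2\ep_{i_k'})$ and, if $S\ne\emptyset$, $s:=h(\ep_{i_0'})$.

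Conversely, choose a permutation $i\mapsto i'$ of $I$ that maps $I_k$ onto $I_{k'}$, and put $w(\ep_i):=\eta_k\ep_{i'}$ for $i\in I_k$. If $S\ne\emptyset$, write $\tau_k=2s+2\sg_k$ with $\sg_k\in F'$, and put $h(\ep_{i'}):=s+\sg_k$ for $i\in I_k$. If $S=\emptyset$, write $\tau_1=\tau_0+2\sg$ with $\sg\in F'$, and put
\[
h\Big(\sum_in_i\ep_{i'}\Big):=\Big(\frac12\sum_in_i\Big)\tau_0+\Big(\sum_{i\in I_1}n_i\Big)\sg.
\]
In both cases \eqref{psi} maps each fiber of $R$ onto the corresponding fiber of $R'$.
\end{proof}

\begin{Rem}
Parts (ii) and (iii) decide isomorphism in all cases. By the proof, the choice of $\bar R$ in Theorem \ref{list} determines the normal form, except in type $A(1,1)$. In that type, form (b) is available exactly when the nonsingular fibers are cosets, and this property is invariant under isomorphism. The other systems of type $A(1,1)$ have form (a) with $2z\notin F$.
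\end{Rem}

\section{Realization Theorem}
In this section, we find out which of the systems in Theorem \ref{structure} come from Lie superalgebras.

\begin{Def}
A \emph{split extended affine Lie superalgebra} is a Lie superalgebra $\LL$ over $\FF$, with a nondegenerate even invariant supersymmetric form $(\cdot|\cdot)$ and a nonzero subalgebra $\HH\sub\LL_{\bar0}$, that satisfies two conditions. First, $\LL=\bigoplus_{\al\in\HH^*}\LL^\al$ is a sum of weight spaces for $\HH$, and $\LL^0=\HH$. Second, $\ad x$ is locally nilpotent for $x\in\LL^\al$ whenever $(\al,\al)\ne0$.
\end{Def}

The form on the roots is defined as follows. For a nonzero homogeneous $x\in\LL^\al$, choose $x^*\in\LL^{-\al}$ of the same parity with $(x|x^*)=1$. By invariance, $t_\al:=[x,x^*]\in\HH$ represents $\al$, and $[u,v]=(u|v)t_\al$ for all $u\in\LL^\al$, $v\in\LL^{-\al}$. One puts $(\al,\be):=(t_\al|t_\be)$.

These algebras are exactly the extended affine Lie superalgebras of \cite{Y3} with $\LL^0=\HH$. By \cite{Y3}, the set $\{\al\mid\LL^\al\ne0\}$ is an extended affine root supersystem in its span. We call a system \emph{realizable} if it is isomorphic to one obtained in this way.

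We abbreviate $[x,v]$ to $xv$, and $[x,[y,v]]$ to $xyv$. Parts (i) and (ii) of the next lemma are standard rank one arguments; compare \cite{AABGP,Y3}.

\begin{lem}\label{mult}
Let $\LL$ be a split extended affine Lie superalgebra with root system $R$.

{\rm(i)} If $\gamma$ is a real root, then $\dim\LL^\gamma=1$. If moreover $2\gamma\notin R$, then $\LL^\gamma$ is even.

{\rm(ii)} Let $\al,\be$ be nonorthogonal nonsingular roots. Then $\LL^\al$ is odd, and for $0\ne x\in\LL^\al$ the map $\ad x$ gives an exact sequence
\[
0\to\LL^{\be-\al}\to\LL^\be\to\LL^{\be+\al}\to0.
\]

{\rm(iii)} Suppose that $R^\times$ has form {\rm(b)}. Then either
\begin{equation}\label{psl}
|I|=2,\qquad S=\emptyset,\qquad L_0=L_1=F,
\end{equation}
or $F=L_0\uplus L_1$, both $L_k$ are unions of cosets of $2F$, and all nonsingular root spaces are one-dimensional.
\end{lem}
\begin{proof}
(i) Take a nonzero homogeneous $x\in\LL^\gamma$ and put $c:=(\gamma,\gamma)$. Let $v\in\LL^\gamma$ satisfy $(x^*|v)=0$, so that $x^*v=0$. If $x$ is even, then $x^*xv=-cv$ and $x^*xxv=-3c\,xv$. If $x$ is odd, then $x^*xv=cv$ and $x^*xxv=c\,xv$. By (S3), $3\gamma\notin R$, so $xxv=0$ and hence $v=0$. Thus $\dim\LL^\gamma=1$. If $x$ is odd, then $\frac12[[x,x],x^*]=xxx^*=-cx\ne0$, so $2\gamma\in R$.

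(ii) For $k\ne0$, the element $\be+k\al$ is real and $\la\al,(\be+k\al)^\vee\ra=1/k$. So it is not a root if $|k|\ge2$. Let $x\in\LL^\al$ be nonzero and homogeneous. The space $N:=\LL^{\be-\al}\oplus\LL^\be\oplus\LL^{\be+\al}$ is stable under $x$ and $x^*$, and $[x,x^*]$ acts on it as the nonzero scalar $(\al,\be)$. Hence $v\mapsto(xv,x^*v)$ is injective on $\LL^\be$, and $N$ is finite dimensional by (i). A commutator has trace zero, so $x$ is odd. Since $2\al\notin R$ by \cite[Lem.~1.15(ii)]{Y1} applied to $\bar R$, we have $(\ad x)^2=0$. The relation $\ad x\ad x^*+\ad x^*\ad x=(\al,\be)$ on $N$ now gives exactness.

(iii) Let $\ep=\ep_i$ and $\de=\ep_j$, where $i\in I_0$ and $j\in I_1$. Put $d:=\dim\LL^{\ep-\de}$. Apply (ii) to $\be=\ep-\de$ and $\al=\ep+\de+\sg$. It shows that every $\sg\in F$ lies in exactly $d$ of the sets $L_0,L_1$. So either $d=2$ and $L_0=L_1=F$, or $d=1$ and $F=L_0\uplus L_1$.

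If $|I|\ge3$, some nonsingular $\al\in\Delta_D$ shares exactly one index with $\be$. Only one of $\be\pm\al$ is then a root, so $d=1$. If $S\ne\emptyset$, take $0\neq x\in\LL^\de$. Then $x^*$ kills $\LL^{\ep-\de}$, and $t_\de$ acts on this space as a nonzero scalar. So $\ad x$ embeds it in $\LL^\ep$, and again $d=1$.

Now suppose $F=L_0\uplus L_1$. By Lemma \ref{cover}, both sets are unions of cosets of $2F$. Hence for all $\al\in\ep+\de+F$ and $\be\in\ep-\de+F$, exactly one of $\al\pm\be$ is a root. By (i) and (ii), $\dim\LL^{\pm\al}=\dim\LL^{\pm\be}=1$.
\end{proof}

We call a function $q:F\to\ZZ_2$ \emph{quadratic} if it is constant on the cosets of $2F$ and
\begin{equation}\label{cube}
\sum_{J\sub\{1,2,3\}}q\Big(\sg_0+\sum_{j\in J}\sg_j\Big)=0\qquad(\sg_0,\sg_1,\sg_2,\sg_3\in F).
\end{equation}
This says that $q$ has degree at most two on $F/2F$; constant and affine functions are included.

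\begin{Pro}\label{necessary}
In Lemma \ref{mult}{\rm(iii)}, suppose that $F=L_0\uplus L_1$. Then the characteristic function of $L_0$ is quadratic.
\end{Pro}
\begin{proof}
We write $\equiv$ for congruence modulo $2F$. Suppose that an odd number of the eight vertices of a cube as in \eqref{cube} lie in $L_0$. Then some edge joins a vertex $\lam_0\in L_0$ to a vertex $\lam_1\in L_1$. For suitable $\kappa_1,\kappa_2,\kappa_3\in F$, the eight vertices are congruent to
\begin{equation}\label{vertices}
\lam_k\quad\text{and}\quad\lam_k+\kappa_r+\kappa_s\qquad(k=0,1;\ 1\le r<s\le3).
\end{equation}

Let $\ep,\de$ be as in the last proof. Choose $\mathfrak{sl}_2$-triples $(e_0,h_0,f_0)$ and $(e_1,h_1,f_1)$ for the even roots $2\ep+\lam_0$ and $2\de+\lam_1$. The two triples commute. Put
\[
M:=\bigoplus_{\mu\in F}\LL^{\ep+\de+\mu},\qquad J_0:=\bigoplus_{\mu\in L_0}\LL^{2\ep+\mu},\qquad J_1:=\bigoplus_{\mu\in L_1}\LL^{2\de+\mu}.
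\]
The space $M$ is odd, the $J_k$ are even, and $[M,M]=[J_k,M]=[J_0,J_1]=0$. By $\mathfrak{sl}_2$-theory, $e_kf_km=m$ for $m\in M$. Also $f_0$ and $f_1$ map $M$ bijectively onto the sums of the root spaces over $-\ep+\de$ and $\ep-\de$ respectively. For $m,n\in M$ and $u\in J_k$, define
\[
\{m,n\}_k:=[m,f_{1-k}n]\in J_k,\qquad u\cdot m:=[u,f_km]\in M.
\]
Applying $f_{1-k}$ to $[m,n]=0$ and $f_k$ to $[u,m]=0$ gives
\[
\{m,n\}_k=-\{n,m\}_k,\qquad[f_ku,m]=-u\cdot m.
\]

Root vectors are understood to be nonzero, and those in $\LL^{\ep+\de+\mu}$ are said to have degree $\mu$. For a root vector $u\in J_k$, the map $m\mapsto u\cdot m$ is injective, because $u^*$ kills $f_kM$ while $[u,u^*]$ acts on it as a nonzero scalar. For root vectors $m,n,p\in M$ of degrees $\mu_1,\mu_2,\mu_3$, put
\[
T_k^1:=\{n,p\}_k\cdot m,\qquad T_k^2:=\{p,m\}_k\cdot n,\qquad T_k^3:=\{m,n\}_k\cdot p.
\]
By Lemma \ref{mult}(ii) and (iii),
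\begin{equation}\label{nonzero}
T_k^t\ne0\iff\lam_{1-k}+\mu_r+\mu_s\in L_k\qquad(\{r,s,t\}=\{1,2,3\}).
\end{equation}

\textbf{Step 1.} \emph{We have $T_0^1+T_0^2+T_0^3=T_1^1+T_1^2+T_1^3$.}

Since $f_0$ and $f_1$ commute,
\begin{equation}\label{difference}
f_0\{m,n\}_0-f_1\{m,n\}_1=[f_0m,f_1n]-[f_0n,f_1m].
\end{equation}
The Jacobi identity for three odd elements gives
\[
[[f_0m,f_1n],p]=-\{p,n\}_0\cdot m-\{p,m\}_1\cdot n=T_0^1-T_1^2.
\]
Interchanging $m$ and $n$ gives $[[f_0n,f_1m],p]=-T_0^2+T_1^1$. So bracketing \eqref{difference} with $p$ yields $-T_0^3+T_1^3=T_0^1-T_1^2+T_0^2-T_1^1$, as required.

\smallskip
\textbf{Step 2.} \emph{If $r\ne s$ and both $T_0^r$ and $T_1^s$ are nonzero, then they are equal.}

A permutation of $m,n,p$ permutes the upper indices and multiplies all six terms by its sign. So we may assume $r=3$ and $s=2$. Then $u:=[m,f_1n]$ and $v:=[m,f_0p]$ are nonzero. The sum and the difference of two nonorthogonal nonsingular roots are not both roots, so $m^*$ kills $f_1n$ and $f_0p$. Since $(\ep+\de,\ep-\de)=2$, we obtain
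\begin{equation}\label{inverse}
[m^*,u]=2f_1n,\qquad[m^*,v]=-2f_0p.
\end{equation}
Applying $m^*$ to $[u,v]=0$ now gives $v\cdot n+u\cdot p=0$. This is the equality $T_0^3=T_1^2$.

\smallskip
\textbf{Step 3.} \emph{There is a root vector $m'\in M$ of degree $\lam_0+\lam_1-\mu_1$, depending only on $m$, with the following property. If $u:=\{m,n\}_0$ and $v:=\{m,p\}_0$ are nonzero, then}
\[
T_0^3=u\cdot(v\cdot m'),\qquad T_0^2=-v\cdot(u\cdot m').
\]

Define $m'$ by $f_0m'=-\frac12e_1m^*$. The first equation in \eqref{inverse} only requires $u\ne0$. Apply $e_1$ to it. Since $e_1u=0$, we get $[e_1m^*,u]=2n$, that is, $n=u\cdot m'$. In the same way $p=v\cdot m'$. Substituting into $T_0^3=u\cdot p$ and $T_0^2=-v\cdot n$ gives the two formulas.

\smallskip
For $u\in J_0$, let $\rho(u)$ be the operator $m\mapsto u\cdot m$ on $M$. If $u\in\LL^{2\ep+\lam_0+\xi}$, then $\rho(u)$ shifts degrees by $\xi$.

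\smallskip
\textbf{Step 4.} \emph{Let $v\in\LL^{2\ep+\lam_0+\eta}$ be a root vector, and suppose that $\lam_1+\eta\in L_0$. Then $\rho(v)\rho(u)=\pm\rho(u)\rho(v)$ for every root vector $u\in J_0$.}

First let $u\in\LL^{2\ep+\lam_0+\xi}$ with $\xi\in2F$. Take any root vector $m\in M$. By Lemma \ref{mult}(ii), there are root vectors $n,p$ with $\{m,n\}_0=u$ and $\{m,p\}_0=v$. Their degrees satisfy
\[
\mu_1+\mu_2\equiv\lam_0+\lam_1,\qquad\mu_1+\mu_3\equiv\lam_0+\lam_1+\eta,\qquad\mu_2+\mu_3\equiv\eta.
\]
Both $\lam_0+\eta$ and $\lam_1+\eta$ lie in $L_0$. So \eqref{nonzero} shows that $T_1^1=T_1^2=0$, while $T_0^1$ and $T_1^3$ are nonzero. By Steps 1 and 2, $T_0^2+T_0^3=0$. By Step 3, $\rho(u)$ and $\rho(v)$ commute on $m'$. As $m$ varies, the vectors $m'$ span $M$. Hence $\rho(u)$ and $\rho(v)$ commute.

Next let $a,b\in J_0$ and put $D:=[a,f_0]$. For $m\in M$ we have $[D,m]=a\cdot m$ and $[D,f_0m]=-f_0(a\cdot m)$. Therefore
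\[
\rho([D,b])=\rho(a)\rho(b)+\rho(b)\rho(a).
\]
So $\rho(J_0)$ is closed under the product $U\circ V:=UV+VU$. It is graded by the shift in degree, and its homogeneous components have dimension at most one.

Now let $u\in J_0$ be any root vector, and put $U:=\rho(u)$, $V:=\rho(v)$. The operator $U^2$ lies in $\rho(J_0)$ and its shift lies in $2F$. By the first paragraph, it commutes with $V$. Hence
\[
U^2V=\tfrac12\,U^2\circ V\qquad\text{and}\qquad UVU=\tfrac12\big(U\circ(U\circ V)-U^2\circ V\big)
\]
are nonzero elements of the same component of $\rho(J_0)$. Thus $UVU=cU^2V$ for some $c\in\FF$, and $VU=cUV$ because $U$ is injective. Finally, $U^2V=VU^2=c^2U^2V$ gives $c=\pm1$.

\smallskip
\textbf{Step 5.} \emph{The contradiction.}

Take $m,n,p$ of degrees $\kappa_1,\kappa_2,\kappa_3$. Let $n_k$ be the number of nonzero terms among $T_k^1,T_k^2,T_k^3$. By \eqref{nonzero}, exactly $1+n_0+(3-n_1)$ of the vertices \eqref{vertices} lie in $L_0$. So $n_0-n_1$ is odd. Interchanging $I_0$ with $I_1$ and changing the sign of the form if necessary, we may assume that $n_0>n_1$.

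Suppose that $n_0=n_1+1$. We can match the nonzero terms $T_1^s$ with distinct nonzero terms $T_0^r$ in such a way that $r\ne s$. This is clear for $n_1\le1$, and for $n_1=2$ we take $r=s+1$ modulo $3$. By Step 2, matched terms cancel in the identity of Step 1. What remains says that one nonzero term is zero.

The only other case is $(n_0,n_1)=(3,0)$. Then $v:=\{m,p\}_0$ lies in $\LL^{2\ep+\lam_0+\eta}$, where $\lam_1+\eta\equiv\lam_0+\kappa_1+\kappa_3$. This element is in $L_0$, because $T_1^2=0$. By Steps 3 and 4, $T_0^2=\pm T_0^3$. Permuting $m,n,p$ gives $T_0^1=\pm T_0^3$ as well. Step 1 now says that an odd multiple of $T_0^3\ne0$ vanishes, which is impossible in characteristic zero.
\end{proof}

For the converse we use the usual extension by a center and by degree derivations, in the following form. The \emph{support} of a graded space is the set of degrees of its nonzero components.

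\begin{lem}\label{extension}
Let $R$ be an extended affine root supersystem in a torsion free group $A$. Let $\KK=\bigoplus_{a\in A}\KK^a$ be an $A$-graded Lie superalgebra with a nondegenerate even invariant supersymmetric form such that $(\KK^a|\KK^b)=0$ for $a+b\ne0$. Suppose that the support of $\KK$ contains $R^\times$ and lies in $R$, and that
\begin{equation}\label{star}
[[x,y],v]=(x|y)(a,b)v\qquad(x\in\KK^a,\ y\in\KK^{-a},\ v\in\KK^b;\ a,b\ne0).
\end{equation}
Then $R$ is realizable.
\end{lem}
\begin{proof}
Add to $\KK$, as an orthogonal direct summand, an even abelian Lie algebra with basis $\{c_\sg\mid0\ne\sg\in R^0\}$, where $c_\sg$ has degree $\sg$ and $(c_\sg|c_\tau)=\de_{\sg,-\tau}$. The new degrees lie in $A^0$, so \eqref{star} still holds. Every nonzero root is now in the support.

Put $V:=\FF\otimes_\ZZ A\supseteq A$ and $\HH:=V\oplus V^*$. Give $\HH$ the nondegenerate form $(v+f|v'+f'):=(v,v')+f(v')+f'(v)$. Let $\LL$ be the orthogonal sum of the even space $\HH$ and $\bigoplus_{a\ne0}\KK^a$. For $h\in\HH$, $x\in\KK^a$ and $y\in\KK^b$ with $a,b\neq0$, put
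\[
[\HH,\HH]:=0,\qquad[h,x]=-[x,h]:=(h|a)x,\qquad[x,y]:=(x|y)a\ \text{ if }a+b=0,
\]
and keep the bracket $[x,y]$ of $\KK$ if $a+b\ne0$. This bracket is super skew-symmetric, the form is invariant, and $\HH$ acts by derivations.

It remains to check the Jacobi identity for homogeneous $x,y,v$ of nonzero degrees $a,b,c$. If $a+b+c\ne0$, then by \eqref{star} each of its three terms is the same as in $\KK$. If $a+b+c=0$, then
\[
(-1)^{|x||v|}[[x,y],v]=-\omega c,\qquad\text{where }\omega:=(-1)^{|x||v|}([x,y]|v).
\]
The scalar $\omega$ is invariant under cyclic permutations of $x,y,v$. So the three terms add up to $-\omega(a+b+c)=0$.

The map $a\mapsto(a|\cdot)$ identifies $R$, together with its form, with the root system of $\LL$, and $\LL^0=\HH$. Local nilpotency holds because root strings are finite.
\end{proof}

\begin{The}\label{realization}
Let $R$ be an irreducible extended affine root supersystem in $A$ with a nonsingular root, written as in Theorem \ref{structure}. If $A$ has torsion, then $R$ is not realizable. Suppose that $A$ is torsion free.

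{\rm(i)} If $R^\times$ has form {\rm(a)}, then $R$ is realizable.

{\rm(ii)} If $R^\times$ has form {\rm(b)}, then $R$ is realizable if and only if either \eqref{psl} holds, or $F=L_0\uplus L_1$ and the characteristic function of $L_0$ is quadratic.

In particular, $R$ is realizable whenever its type is not $C(I_0,I_1)$ or $BC(I_0,I_1)$.
\end{The}

\begin{proof}
The roots of a Lie superalgebra lie in a vector space over $\FF$, so they generate a torsion free group. The condition in (ii) is necessary by Lemma \ref{mult} and Proposition \ref{necessary}. The last assertion follows from (i) and (ii), since in the other orthosymplectic types one of the $L_k$ is empty. A system satisfying \eqref{psl} also has form (a): take $x=2\ep$, $p'=\ep-\de$ and $y=2\de$ in \eqref{phi}. It remains to construct an algebra $\KK$ as in Lemma \ref{extension} in the following two cases.

\smallskip
\underline{Case 1.} \emph{$R^\times$ has form {\rm(a)}.}

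If $\Delta=\Delta_A$, let $\mathfrak g$ be the Lie superalgebra $\mathfrak{gl}(I_0|I_1)$ of matrices with finitely many nonzero entries, with the supertrace form. Otherwise let $\mathfrak g$ be the split exceptional Lie superalgebra with nonzero roots $\Delta$ \cite{K}, with the invariant form that induces the given form on $Q$. Then $\mathfrak g$ is $Q$-graded, has support $\Delta\cup\{0\}$, and satisfies \eqref{star}.

Let $\FF[F]=\bigoplus_{\sg\in F}\FF t^\sg$ be the group algebra. Put $\KK:=\mathfrak g\otimes\FF[F]$, with $(x\otimes t^\sg|y\otimes t^\tau):=\de_{\sg,-\tau}(x|y)$, and give $\mathfrak g^\al\otimes t^\sg$ the degree $\phi(\al)+\sg$. The support is $R^\times\cup F$, and $F=Z(R^\times)\sub R$. Suppose that $\mathfrak g^\al\otimes t^\sg$ and $\mathfrak g^\be\otimes t^\tau$ have opposite degrees. Then $\al+\be$ lies in the radical of $Q$. If $\al+\be=0$, then $\sg+\tau=0$, and \eqref{star} follows from the same identity in $\mathfrak g$. Otherwise $\al+\be\notin\Delta\cup\{0\}$, and both sides of \eqref{star} vanish.

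\smallskip
\underline{Case 2.} \emph{$R^\times$ has form {\rm(b)}, $F=L_0\uplus L_1$, and the characteristic function $q$ of $L_0$ is quadratic.}

Interchanging $I_0$ with $I_1$ and changing the sign of the form if necessary, we may assume that $q(0)=0$. By \eqref{cube}, $q(\sg+\tau)+q(\sg)+q(\tau)$ is an alternating bilinear form on $F/2F$. Taking its upper triangular part in an ordered basis, we write it as $c(\sg,\tau)+c(\tau,\sg)$ with $c$ bilinear. Define an associative algebra $\mathcal A=\bigoplus_{\sg\in F}\FF t^\sg$ and a linear map $\iota:\mathcal A\to\mathcal A$ by
\[
t^\sg t^\tau:=(-1)^{c(\sg,\tau)}t^{\sg+\tau},\qquad\iota(t^\sg):=(-1)^{q(\sg)}t^\sg.
\]
By the choice of $c$, the map $\iota$ is an involutive antiautomorphism. The coefficient of $t^0$ is an $\iota$-invariant trace $\operatorname{tr}$ on $\mathcal A$.

Let $\Sigma$ be a set of representatives of $S$ modulo $F$, and put $\Omega:=\Delta_{sh}\cup\Sigma\sub\UU\oplus A^0$. To each $v\in\Omega$ attach an element $v'\in\Omega$, a parity $|v|$ and a unit $g_v\in\mathcal A$ as follows:
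\[
\begin{array}{c|c|c|c}
v&v'&|v|&g_v\\ \hline
\ep_i\ \ (i\in I_k)&-\ep_i&k&1\\
-\ep_i\ \ (i\in I_k)&\ep_i&k&(-1)^k\\
s\in\Sigma&s&q(2s)&t^{-2s}
\end{array}
\]
Then $g_v$ has degree $-(v+v')$, and $\iota(g_v)=(-1)^{|v|}g_{v'}$.

Let $\mathcal M$ be the superalgebra of $\Omega\times\Omega$ matrices over $\mathcal A$ with finitely many nonzero entries, where $t^\sg E_{vw}$ has parity $|v|+|w|$ and degree $v-w+\sg\in A$. Put
\[
\str(aE_{vw}):=\de_{v,w}(-1)^{|v|}\operatorname{tr}(a),\qquad(x|y):=\tfrac12\str(xy).
\]
This form is nondegenerate, even, invariant and supersymmetric, and it pairs only opposite degrees. Define
\[
(aE_{vw})^\sharp:=(-1)^{|v|(|w|+1)}\,g_w\,\iota(a)\,g_v^{-1}E_{w'v'}.
\]
This map preserves degrees, parities and $\str$. It satisfies $(xy)^\sharp=(-1)^{|x||y|}y^\sharp x^\sharp$, because in $\ZZ_2$
\[
|u|(|w|+1)=(|u|+|v|)(|v|+|w|)+|v|(|w|+1)+|u|(|v|+1).
\]
Its square is the identity, because
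\[
(aE_{vw})^{\sharp\sharp}=(-1)^{|v|+|w|}g_{v'}\,\iota(g_v)^{-1}\,a\,\iota(g_w)\,g_{w'}^{-1}E_{vw}=aE_{vw}.
\]
So $x\mapsto-x^\sharp$ is an involutive automorphism of the Lie superalgebra $\mathcal M$ that preserves the form. Its fixed subalgebra $\KK$ is $A$-graded, and the form is nondegenerate on $\KK$.

We check \eqref{star}. Distinct elements of $\Omega$ are not congruent modulo $F$, and $E_{vv}^\sharp=E_{v'v'}$. Hence $\KK^0$ has the basis $h_i:=E_{\ep_i,\ep_i}-E_{-\ep_i,-\ep_i}$ $(i\in I)$, and $(h_i|h_j)=(\ep_i,\ep_j)$. The element $h_i$ acts on $\KK^a$ as the coefficient $a_i$ of $\ep_i$ in $a$. By invariance, $[x,y]=(x|y)\sum_i(\ep_i,\ep_i)a_ih_i$ for $x\in\KK^a$ and $y\in\KK^{-a}$. This gives \eqref{star}.

We next find the support. The map $\sharp$ permutes the lines $\FF t^\sg E_{vw}$, and it fixes such a line only if $w=v'$. Each line that is moved contributes a nonzero element $x-x^\sharp$ to $\KK$. For $v=\pm\ep_i$ with $i\in I_k$, we have
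\[
(t^\sg E_{v,-v})^\sharp=(-1)^{k+q(\sg)}t^\sg E_{v,-v},
\]
so $t^\sg E_{v,-v}\in\KK$ exactly when $\sg\in L_k=-L_k$. Therefore the support of $\KK$ outside $A^0$ is $R^\times$, and its support inside $A^0$ lies in $F\cup(S-S)$. If $S\ne\emptyset$ or $|I|\ge3$, the latter set is contained in $Z(R^\times)\sub R$, and Lemma \ref{extension} applies.

Finally, let $S=\emptyset$ and $|I|=2$. Then $Z(R^\times)=(L_0-L_0)\cup(L_1-L_1)$, and we remove the degrees in the symmetric set $N:=F\setminus Z(R^\times)$. For $\sg\in N$ we have $q(\sg+\tau)=q(\tau)+1$ for all $\tau\in F$. So $t^\sg$ is central in $\mathcal A$, and $\iota(t^\sg)=-t^\sg$. The scalar matrices $t^\sg1$ $(\sg\in N)$ therefore span a central ideal $\mathcal C$ of $\KK$. Since $\Omega$ has two even and two odd elements, $(\mathcal C|\mathcal C)=0$. As $\dim\KK^\sg=2$ for $\sg\in N$, the Lie superalgebra $\mathcal C^\perp/\mathcal C$ vanishes in the degrees in $N$ and agrees with $\KK$ in all other degrees. Lemma \ref{extension} applies to it, and the proof is complete.
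\end{proof}

\begin{Examp}
Let $F=A^0=R^0=\ZZ^3$, $L_1=2F$ and $L_0=F\setminus2F$, and let $S=\emptyset$ or $S=F$. For any finite $I$ this gives a tame system of type $C(I_0,I_1)$ or $BC(I_0,I_1)$. Exactly one of the two alternatives in (S5) holds in each instance, so $R^\times$ is even a generalized reflection root system in the sense of \cite{GS}. But seven vertices of the unit cube lie in $L_0$, so $R$ is not realizable. Nullity three is the smallest possible for such an example, since every function on $\ZZ_2^2$ is quadratic.
\end{Examp}

\begin{Cor}
Let $m,n$ be positive integers with $m+n\ge3$. Consider the tame irreducible extended affine root supersystems of type $C(m,n)$ with $A^0\cong\ZZ^\nu$. They fall into at least $(2^{2^\nu}-2)/2^{\nu^2+\nu+1}$ isomorphism classes. The number of realizable classes is $\lfloor3\nu/2\rfloor$ if $m\ne n$, and $\nu$ if $m=n$.
\end{Cor}
\begin{proof}
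These systems have form (b) with $S=\emptyset$, $Z=F=A^0$ and $L_0,L_1\ne\emptyset$. Those with $F=L_0\uplus L_1$ correspond to the $2^{2^\nu}-2$ nonconstant functions $q:\ZZ_2^\nu\to\ZZ_2$. The map $GL_\nu(\ZZ)\to GL_\nu(\ZZ_2)$ is onto. So by Theorem \ref{structure}(iii), two functions give isomorphic systems exactly when they differ by an invertible affine substitution, possibly followed by $q\mapsto q+1$ when $m=n$. This gives the lower bound.

Put $q_r:=x_1x_2+\dots+x_{2r-1}x_{2r}$. By Dickson's theorem \cite[Ch.~15]{MS}, each nonconstant quadratic function is affinely equivalent to exactly one of
\[
q_r,\quad q_r+1\quad(2\le2r\le\nu),\qquad q_r+x_{2r+1}\quad(1\le2r+1\le\nu).
\]
These are $2\lfloor\nu/2\rfloor+\lceil\nu/2\rceil=\lfloor3\nu/2\rfloor$ classes. Adding $1$ interchanges the first two families and fixes each class in the third, which leaves $\nu$ classes. Now apply Theorem \ref{realization}.
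\end{proof}

\begin{Rem}
The condition $\LL^0=\HH$ cannot be dropped from the necessity part of Theorem \ref{realization}. With respect to a Cartan subalgebra of $\mathfrak{osp}(2m|2n)$, the algebra $\mathfrak{gl}(2m|2n)$ satisfies the axioms of \cite{Y3} and has the finite root system $C(m,n)$. For $m+n\ge3$ this system is not realizable in our sense. We do not determine the root systems that occur for toral subalgebras that are not self-centralizing.
\end{Rem}

\end{document}
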